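\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MO}{\mathcal O}
\newcommand{\MA}{\mathcal A}
\newcommand{\ME}{\mathcal E}
\newcommand{\MH}{\mathcal H}
\newcommand{\MK}{\mathcal K}
\newcommand{\ML}{\mathcal L}
\newcommand{\MQ}{\mathcal Q}

\begin{document}
\title{Initial Complexes with Birational Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a prime ideal in a polynomial ring $S$ over a field of characteristic zero. We call a facet of an initial complex of $I$ birational if its variables generate the quotient field of $S/I$. We show that if all facets are birational, then the initial ideal is squarefree and Cohen--Macaulay, and $S/I$ is a normal Cohen--Macaulay domain with rational singularities. This extends the normality criterion for toric rings with a unimodular triangulation to arbitrary affine domains. As an application, a homogeneous domain with straightening laws on any finite lattice is normal and Cohen--Macaulay if its relations all stay below the join, or all stay above the meet.
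\end{abstract}

\maketitle

\section*{Introduction}

In 1987, Hibi \cite{Hi} attached to each finite distributive lattice the algebra with relations $\alpha\beta=(\alpha\wedge\beta)(\alpha\vee\beta)$, and proved that it is a normal Cohen--Macaulay domain. Today this is an instance of a general principle. If a toric ideal has a squarefree initial ideal, then its ring is normal by Sturmfels \cite{St}, and hence Cohen--Macaulay by Hochster \cite{Ho}. Bigdeli, Herzog, Hibi, Qureshi and Shikama \cite{BHHQS} proposed this principle as a way to carry Hibi's theorem over to their isotonian algebras.

For prime ideals which are not toric the principle fails, and it fails already for the closest relatives of Hibi rings, the algebras with straightening laws (ASLs). Eisenbud \cite{E1} conjectured that ASL domains on wonderful posets are normal with rational singularities, but Hibi and Watanabe \cite{HW} found non-normal ones. ASL domains which are not Cohen--Macaulay were constructed by Terai \cite{Te} in characteristic $2$, and recently, with a non-standard grading, by Hibi and Qureshi \cite{HQ} over every field. Conca and Varbaro \cite{CV} showed that a graded ideal $I\subset S$ and a squarefree initial ideal of $I$ have the same depth. Following \cite{CDV}, Ramkumar \cite{Ra} showed that in this situation $S/I$ has rational singularities once $\Proj S/I$ has them. These results do not tell us when a given domain is normal or Cohen--Macaulay in the first place.

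The purpose of this paper is to give a form of the toric principle which is valid for all prime ideals. The initial complex of a homogeneous toric ideal is a triangulation, and the initial ideal is squarefree exactly when each facet is a lattice basis. This can be said without reference to a lattice: the variables in each facet generate the quotient field. For an arbitrary prime ideal we call a facet with this property {\em birational}. Our main result, Theorem~\ref{main}, is the following.

\medskip
\noindent{\em Let $I\subset S=K[x_1,\ldots,x_n]$ be a prime ideal, where $K$ has characteristic zero. Suppose that, for one monomial order, all facets of the initial complex of $I$ are birational. Then $S/I$ is normal and Cohen--Macaulay with rational singularities, and the initial ideal of $I$ is squarefree and Cohen--Macaulay.}
\medskip

No grading or group action is assumed, and nothing is assumed about the topology of the complex. The hypothesis involves only the radical of the initial ideal and the quotient field. It can often be checked on pairs of adjacent facets, see Corollary~\ref{exchange}. In Theorem~\ref{normalization} we allow facets of any degree, and show that the normalization of $S/I$ has rational singularities if the projections to the faces have general fibers with rationally connected components. Over $\CC$ this contains Hochster's theorem.

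Apart from the toric case, the closest earlier result is Brion's theorem \cite{Br} that multiplicity-free subvarieties of flag varieties are normal and Cohen--Macaulay; see also Caminata, Cid-Ruiz and Conca \cite{CCC} and Larson \cite{La}. A subvariety of $(\PP^1)^n$ is multiplicity-free if {\em every} transcendence basis among the coordinates generates the function field. We require this only for the facets of a single initial complex. In the toric case this is the difference between a unimodular configuration and a configuration with one regular unimodular triangulation. Knutson \cite{Kn} also gave criteria for a degeneration to be automatically reduced, but they assume a shelling-like order on the components of the limit.

The proof does not use induction, since the hypothesis need not pass to slices or projections. Like Brion and Knutson we work with products of projective lines. We then compute the cohomology of a Koszul complex truncated along the initial complex in two ways. Birationality of the facets forces a local cohomology class coming from a bad singularity to survive in this complex. On the other hand the variety, after rescaling, lies close to its Gr\"obner degeneration, and this forces the class to vanish.

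In the last section we return to Hibi's theorem. Theorem~\ref{asl} shows that a homogeneous ASL domain on an arbitrary poset is normal with rational singularities if its straightening relations respect common upper bounds, or if they respect common lower bounds. In particular, Hibi's conjecture \cite{Hi} that a lattice which carries a homogeneous ASL domain is Cohen--Macaulay holds for these algebras in characteristic zero. We do not prove that conjecture in general; for other cases see \cite{MMT}. Our results give nothing new for toric rings, and so they do not decide the conjectures of \cite{BHHQS}.

\section{Initial complexes and birational facets}

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$, and fix a monomial order on $S$. For $F\subset[n]$ we set $x_F=\prod_{j\in F}x_j$. The {\em initial complex} of a proper ideal $I\subset S$ is
\[
\Delta(I)=\{F\subset[n]\colon x_F\notin\sqrt{\ini(I)}\}.
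\]
Its Stanley--Reisner ideal is $\sqrt{\ini(I)}$. Thus a point is a zero of $\ini(I)$ if and only if its support is a face, and the largest cardinality of a face is $\dim S/I$.

Let $I$ be prime, and let $L$ be the quotient field of $R=S/I$. We write $K(F)$ for the subfield of $L$ generated over $K$ by the $x_j$ with $j\in F$. If $F\in\Delta(I)$, then these elements are algebraically independent, because no monomial in them belongs to $\ini(I)$. A facet $F$ of $\Delta(I)$ is called {\em birational} if $K(F)=L$.

\begin{Example}
\label{first}
(a) Let $I$ be a homogeneous toric ideal. Then $\Delta(I)$ is a regular triangulation, and $[L:K(F)]$ is the normalized volume of the facet $F$. Hence all facets are birational if and only if $\ini(I)$ is squarefree, see \cite[Theorem 8.3 and Corollary 8.9]{St}.

(b) Let $I=(x_1x_2x_3+x_2^3+x_3^3)$. For the lexicographic order, $\ini(I)=(x_1x_2x_3)$ is squarefree. The facet $\{2,3\}$ is birational, the other two are not, and $R$ is not normal.
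\end{Example}

\begin{Lemma}
\label{generic}
Let $F$ be a birational facet of $\Delta(I)$, and let $\mathfrak p=(x_j\colon j\notin F)$. Then $\ini(I)S_{\mathfrak p}=\mathfrak pS_{\mathfrak p}$.
\end{Lemma}

\begin{proof}
Clearly $\ini(I)\subset\mathfrak p$. Let $j\notin F$. There are polynomials $a\neq0$ and $b$ in the variables of $F$ with $ax_j-b\in I$. Since $F$ is a face, the initial monomial of $ax_j-b$ is not a monomial of $b$. So it is $x_j\ini(a)$, and $\ini(a)$ is a unit of $S_{\mathfrak p}$.
\end{proof}

We recall the Gr\"obner degeneration, see \cite[Section 15.8]{E2}. Given finitely many ideals of $S$, there is a vector $w$ of positive integers such that, in each element of their reduced Gr\"obner bases, the initial monomial is the only monomial of largest $w$-degree. Let $I$ be one of these ideals, and let $I^h\subset S[t]$ be its homogenization, where $\deg x_j=w_j$ and $\deg t=1$. Then $I^h$ is the kernel of
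\begin{equation}
\label{rees}
S[t]\to(S/I)[t],\qquad x_j\mapsto t^{w_j}x_j,\quad t\mapsto t,
\end{equation}
and $S[t]/(I^h,t)=S/\ini(I)$. In particular, $I^h$ is prime if $I$ is prime.

The next lemma is the only place where the initial complex enters the geometric argument.

\begin{Lemma}
\label{position}
Let $K=\CC$, let $I\subset J$ be prime ideals with zero sets $X\supset Z$ in $\CC^n$, and let $G\in\Delta(J)$. Let $Z^\circ$ be a nonempty Zariski open subset of $Z$. Then there are coordinates $y_j=a_jx_j+b_j$, with $a_j\neq0$, such that
\begin{enumerate}
\item[(i)] the point $y=0$ belongs to $Z^\circ$;
\item[(ii)] $G\cup\{j\colon|y_j|>1\}\in\Delta(I)$ at each point of $X$ with $|y_1|,\ldots,|y_n|<2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $w$ for $I$ and $J$ as above, and write $s\cdot x=(s^{w_1}x_1,\ldots,s^{w_n}x_n)$. Let $p$ be the point with $p_j=1$ for $j\in G$ and $p_j=0$ otherwise. Then $(p,0)$ lies on the irreducible variety $V(J^h)$. The points $(s\cdot\xi,s)$ with $s\neq0$ and $\xi\in Z^\circ$ form a nonempty Zariski open subset of $V(J^h)$, which is dense in the Euclidean topology. Hence there are sequences $s_k\to0$, $s_k\ne0$, and $\xi_k\in Z^\circ$ with $s_k\cdot\xi_k\to p$.

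We claim that $y=4(s_k\cdot x-s_k\cdot\xi_k)$ satisfies (ii) for large $k$. Suppose not. Passing to a subsequence, we find a set $N\subset[n]$ with $G\cup N\notin\Delta(I)$ and points $z_k\in X$ such that all coordinates of $s_k\cdot z_k-s_k\cdot\xi_k$ have absolute value less than $1/2$, while those indexed by $N$ have absolute value greater than $1/4$. We may assume that $s_k\cdot z_k$ converges to a point $q$. Then $(q,0)\in V(I^h)$, so the support of $q$ is a face of $\Delta(I)$. However, $|q_j|\geq1/2$ for $j\in G$ and $|q_j|\geq1/4$ for $j\in N\setminus G$. This is a contradiction.
\end{proof}

\section{Truncated Koszul complexes}

In this section $K=\CC$. Let $X\subset\CC^n$ be the zero set of a prime ideal $I$, and let $Y$ be its closure in $(\PP^1)^n$. We use the Euclidean topology and analytic sheaves. By GAGA this changes neither the coherent cohomology of projective varieties nor the higher direct images under morphisms between them. Cohomology of a complex means hypercohomology, and the support of a complex is the union of the supports of its cohomology sheaves.

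For $H\subset[n]$, let $\ML_H$ be the restriction to $Y$ of the line bundle which has degree $-1$ on the factors indexed by $H$ and degree $0$ on the others. The point $0$ of the $j$th factor defines a map $\ML_{\{j\}}\to\MO_Y$. For a simplicial complex $\Gamma$ on a subset of $[n]$, with $\emptyset\in\Gamma$, the Koszul complex of these maps has the subcomplex
\[
\MK(\Gamma),\qquad \MK(\Gamma)^{-k}=\bigoplus_{H\in\Gamma,\ |H|=k}\ML_H.
\]
Over $X$ each $\ML_H$ has a basis element $e_H$, and for $H=\{j_0<\cdots<j_k\}$ we have
\[
\partial e_H=\sum_{\nu=0}^k(-1)^\nu x_{j_\nu}e_{H\setminus\{j_\nu\}}.
\]
We write $\MK(G)$ when $\Gamma$ is the full simplex on $G$. If $\Lambda$ is a complex on a subset of $[n]\setminus G$, then the join $G*\Lambda$ satisfies $\MK(G*\Lambda)=\MK(G)\otimes\MK(\Lambda)$.

The usual \v Cech contraction of a Koszul complex involves only the faces of the nerve of the covering. This gives

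\begin{Lemma}
\label{cech}
Let $W$ be the union of open sets $W_j\subset X$, $j\in[n]$, such that $x_j$ has no zero on $W_j$. Suppose that $\bigcap_{j\in H}W_j=\emptyset$ for all $H\notin\Lambda$. Then the inclusion $\MO_W\to\MK(\Lambda)|_W$ is zero in the derived category of $\MO_W$-modules.
\end{Lemma}

\begin{proof}
We have to show that the class of $1$ in $H^0(W,\MK(\Lambda))$ is zero. For $k\geq1$, let $c_k$ be the \v Cech $(k-1)$-cochain with values in $\MK(\Lambda)^{-k}$ whose value on a nonempty intersection $\bigcap_{j\in H}W_j$, $|H|=k$, is $e_H/x_H$. This makes sense because such a set $H$ belongs to $\Lambda$. We have
\[
\partial\Big(\frac{e_H}{x_H}\Big)=\sum_\nu(-1)^\nu\frac{e_{H\setminus\{j_\nu\}}}{x_{H\setminus\{j_\nu\}}}.
\]
Hence $\partial c_1=1$ and $\partial c_{k+1}=\check\delta c_k$ for all $k\ge1$, where $\check\delta$ is the \v Cech differential. Therefore, with suitable signs, the finite sum $\sum_k\pm c_k$ has total differential $1$.
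\end{proof}

\begin{Lemma}
\label{dies}
Assume that $0\in X$. Let $G\subset[n]$, and let $\Lambda$ be a simplicial complex on a subset of $[n]\setminus G$. Suppose that $\{j\notin G\colon|x_j|>1\}\in\Lambda$ at each point of
\[
U=\{x\in X\colon|x_1|,\ldots,|x_n|<2\}.
\]
Then for each coherent sheaf $\MA$ on $Y$ and each $m\geq1$ the natural map
\[
H^m_{\{0\}}(Y,\MA\otimes\MK(G))\to H^m(Y,\MA\otimes\MK(G*\Lambda))
\]
is zero.
\end{Lemma}

\begin{proof}
Set $\ME=\MA\otimes\MK(G)$ and $\ME'=\ME\otimes\MK(\Lambda)$. Let
\[
T=\{x\in U\colon x_j=0\text{ for all }j\in G\},\qquad C=\{x\in T\colon|x_1|,\ldots,|x_n|\leq1\}.
\]
Then $C$ is compact and contains $0$. By excision, the map in question factors through $H^m_C(U,\ME)\to H^m_C(U,\ME')$. We show that this map is zero.

Let $W_j=\{x\in U\colon|x_j|>1\}$ for $j\notin G$, let $W_j=\emptyset$ for $j\in G$, and let $W$ be the union of these sets. Then $T\setminus C\subset W\subset U\setminus C$. Both $\ME$ and $\ME'$ are exact on $U\setminus T$, since $\MK(G)$ is locally contractible there. So for both complexes the restriction from $U\setminus C$ to $W$ induces an isomorphism in cohomology. By Lemma~\ref{cech}, the morphism $\ME\to\ME'$ is zero in the derived category over $W$. Thus the left vertical map in the commutative diagram
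\[
\begin{CD}
H^{m-1}(U\setminus C,\ME)@>>>H^m_C(U,\ME)@>>>H^m(U,\ME)\\
@VVV@VVV\\
H^{m-1}(U\setminus C,\ME')@>>>H^m_C(U,\ME')
\end{CD}
\]
is zero. The space $U$ is Stein, and $\ME$ is a bounded complex of coherent sheaves in degrees $\leq0$. Hence $H^m(U,\ME)=0$, by Cartan's Theorem B. Since the first row is exact, the assertion follows.
\end{proof}

We now fix a projective resolution of singularities $\pi\colon\widetilde Y\to Y$, see \cite{Hir}. The following theorem shows that a bad singularity of $X$ is detected by one of the line bundles $\ML_H$ with $H$ a face of the initial complex.

\begin{Theorem}
\label{detect}
Let $\MA$ be $\MO_Y$ or $\pi_*\MO_{\widetilde Y}$, and let $\MQ$ be the cone of $\MA\to R\pi_*\MO_{\widetilde Y}$. Let $Z=V(J)$, with $J$ prime, be an irreducible component of $X\cap\Supp\MQ$, and let $i$ be the largest integer with $Z\subset\Supp\MH^i(\MQ)$. Let $G\in\Delta(J)$ with $|G|=\dim Z$. Then there is a set $H\subset[n]$ such that
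\[
G\cup H\in\Delta(I),\qquad i+|H|>0\qquad\text{and}\qquad H^{i+|H|}(\widetilde Y,\pi^*\ML_H)\neq0.
\]
\end{Theorem}

\begin{proof}
Since $\MA\to\pi_*\MO_{\widetilde Y}$ is injective, we have $i\geq0$. The projection $Z\to\CC^G$ is dominant and generically finite. Hence there is a nonempty Zariski open set $Z^\circ\subset Z$ whose points are isolated in their fibers, lie on no other component of $X\cap\Supp\MQ$, and lie outside $\Supp\MH^k(\MQ)$ for all $k>i$.

We apply Lemma~\ref{position} and denote the new coordinates again by $x_j$. The coordinate change is an automorphism of $(\PP^1)^n$ which preserves the line bundles $\ML_H$ up to isomorphism. We keep the complex $\Delta(I)$ computed in the old coordinates. It contains $G$, because $\ini(I)\subset\ini(J)$. Let $\Lambda$ be the link of $G$ in $\Delta(I)$, and set $\MK=\MK(G*\Lambda)$, formed in the new coordinates. Then $0\in Z^\circ$, and the hypothesis of Lemma~\ref{dies} is satisfied.

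The triangle which defines $\MQ$ gives a commutative diagram
\[
\begin{CD}
H^i_{\{0\}}(Y,\MQ\otimes\MK(G))@>{\varphi}>>H^i(Y,\MQ\otimes\MK)\\
@VVV@VV{\delta}V\\
H^{i+1}_{\{0\}}(Y,\MA\otimes\MK(G))@>>>H^{i+1}(Y,\MA\otimes\MK).
\end{CD}
\]
The lower map is zero by Lemma~\ref{dies}, so that $\delta\varphi=0$.

We claim that $\varphi\neq0$. Both $\MQ\otimes\MK(G)$ and $\MQ\otimes\MK$ are supported on the part of $\Supp\MQ$ where $x_j=0$ for all $j\in G$. By the choice of $Z^\circ$, the point $0$ is isolated in this set. So for each of the two complexes, the cohomology with support in $\{0\}$ is the cohomology of the stalk at $0$, and it is a direct summand of the cohomology on $Y$. Let $M=\MH^i(\MQ)_0$. This is a nonzero finitely generated module over the local ring $\MO_{Y,0}$, and it is the highest cohomology of $\MQ_0$. By right exactness of the tensor product, $\varphi$ is therefore the surjection
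\[
M/(x_j\colon j\in G)M\to M/(x_j\colon\{j\}\in G*\Lambda)M,
\]
followed by the inclusion of a direct summand. By Nakayama's lemma, $\varphi\neq0$.

It follows that $\delta$ is not injective. By the long exact sequence and the projection formula, the map
\begin{equation}
\label{notonto}
H^i(Y,\MA\otimes\MK)\to H^i(\widetilde Y,\pi^*\MK)
\end{equation}
is not surjective. Now suppose that the conclusion of the theorem fails. Then $H^{i+|H|}(\widetilde Y,\pi^*\ML_H)=0$ for all nonempty $H\in G*\Lambda$, and hence $H^i(\widetilde Y,\pi^*\MK)$ is a quotient of $H^i(\widetilde Y,\MO_{\widetilde Y})$. If $i>0$, the latter space is zero, as we see by taking $H=\emptyset$. If $i=0$, it is spanned by $1$, which is a section of $\MA$. In both cases \eqref{notonto} is surjective, a contradiction.
\end{proof}

\section{Normality and rational singularities}

A variety $X$ over a field of characteristic zero has {\em rational singularities} if $\MO_X\to R\pi_*\MO_{\widetilde X}$ is a quasi-isomorphism for a resolution $\pi\colon\widetilde X\to X$. Such a variety is normal. By \cite[Theorem 5.10]{KM} it is also Cohen--Macaulay, and the condition holds for every resolution. In particular, it holds for every birational morphism of smooth projective varieties.

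We are now ready to prove the main result.

\begin{Theorem}
\label{main}
Let $K$ be a field of characteristic zero, and let $I\subset S$ be a prime ideal. Suppose that all facets of $\Delta(I)$ are birational. Then
\begin{enumerate}
\item[(a)] $S/I$ is a normal Cohen--Macaulay domain with rational singularities;
\item[(b)] $\ini(I)$ is squarefree, and $\Delta(I)$ is Cohen--Macaulay over $K$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) First let $K=\CC$. We use the notation of Section 2 with $\MA=\MO_Y$. Let $H\in\Delta(I)$, and choose a facet $F\supset H$. The projection $q\colon\widetilde Y\to(\PP^1)^F$ is a birational morphism of smooth projective varieties, so $Rq_*\MO_{\widetilde Y}=\MO_{(\PP^1)^F}$. Moreover, $\pi^*\ML_H$ is the pullback under $q$ of a line bundle whose degrees are $-1$ on $H$ and $0$ on $F\setminus H$. By the projection formula and the K\"unneth formula,
\[
H^m(\widetilde Y,\pi^*\ML_H)=0\qquad\text{for all }m>0.
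\]
Theorem~\ref{detect} now shows that $X\cap\Supp\MQ$ is empty. This means that $X$ has rational singularities.

Now let $K$ be arbitrary. For each facet $F$ and each $j\notin F$, choose a relation $ax_j-b\in I$ as in the proof of Lemma~\ref{generic}. Let $K_0\subset K$ be the subfield generated by the coefficients of these relations and of the reduced Gr\"obner basis of $I$, and let $I_0=I\cap K_0[x_1,\ldots,x_n]$. Then $I=I_0S$, and $I_0$ is a prime ideal with the same initial complex, all of whose facets are birational. The quotient field of $R_0=K_0[x_1,\ldots,x_n]/I_0$ is purely transcendental over $K_0$. Hence, after embedding $K_0$ into $\CC$, the ring $R_0\otimes_{K_0}\CC$ is a domain which satisfies the hypothesis. So it has rational singularities. In characteristic zero, resolutions and higher direct images are compatible with field extensions. Therefore $R_0$ and $S/I=R_0\otimes_{K_0}K$ have rational singularities as well.

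(b) We order the monomials of $S[t]$ by first comparing their factors in $S$, and then the exponents of $t$. If $f\in I^h$ is nonzero and homogeneous, then $f(x,1)\in I$, and $\ini(f)$ is the product of $\ini(f(x,1))$ with a power of $t$. If $g$ belongs to the reduced Gr\"obner basis of $I$, then the homogenization of $g$ has initial monomial $\ini(g)$. Hence $\ini(I^h)=\ini(I)S[t]$, and the facets of $\Delta(I^h)$ are obtained by adding the vertex $t$ to the facets $F$ of $\Delta(I)$.

By \eqref{rees}, the quotient field of $S[t]/I^h$ is $L(t)$. It is generated by $t$ and the elements $t^{w_j}x_j$ with $j\in F$. Thus all facets of $\Delta(I^h)$ are birational, and $S[t]/I^h$ is Cohen--Macaulay by (a). Since $t$ is a nonzerodivisor, $S/\ini(I)$ is Cohen--Macaulay too. In particular it has no embedded primes. By Lemma~\ref{generic} it is reduced at each minimal prime, and so it is reduced.
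\end{proof}

By Example~\ref{first}(a), Theorem~\ref{main} contains the toric principle from the introduction in characteristic zero. It also applies, with any monomial order, to the affine charts of a multiplicity-free subvariety of $(\PP^1)^n$. In the following form, the hypothesis concerns only the relations which exchange two adjacent facets.

\begin{Corollary}
\label{exchange}
Let $K$ have characteristic zero, and let $I\subset S$ be a prime ideal such that each $j\in[n]$ is a vertex of $\Delta(I)$. Suppose that for any two distinct facets $G\cup\{i\}$ and $G\cup\{j\}$ the ideal $I$ contains a nonzero polynomial
\[
ax_ix_j+bx_i+cx_j+d\qquad\text{with}\quad a,b,c,d\in K[x_k\colon k\in G].
\]
Then the conclusions of Theorem~\ref{main} hold.
\end{Corollary}

\begin{proof}
The polynomial $ax_i+c$ is not zero, since otherwise $bx_i+d$ would be a nonzero relation among the variables of a face. For the same reason it does not belong to $I$. Hence $x_j\in K(G\cup\{i\})$, and by symmetry $K(G\cup\{i\})=K(G\cup\{j\})$. The initial complex of a prime ideal is pure and strongly connected, by Kalkbrener and Sturmfels \cite{KS}; see also \cite{Va}. So all facets generate the same subfield of $L$. This subfield contains every variable, and therefore it is $L$.
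\end{proof}

Bath, Musta\c t\u a and Walther \cite{BMW} proved that an irreducible polynomial of degree at most one in every variable defines a hypersurface with rational singularities; see \cite{CDNS} for positive characteristic. It is enough to impose this condition on the variables of one initial monomial.

\begin{Corollary}
Let $K$ have characteristic zero, and let $f\in S$ be irreducible. If $f$ has degree one in each variable which divides $\ini(f)$, then $S/(f)$ has rational singularities.
\end{Corollary}

\begin{proof}
The facets of $\Delta((f))$ are the sets $[n]\setminus\{j\}$ with $x_j$ dividing $\ini(f)$. For each such $j$ the equation $f=0$ expresses $x_j$ rationally in the other variables.
\end{proof}

Facets of higher degree may destroy normality, as in Example~\ref{first}(b). For the normalization, however, their degrees do not matter.

\begin{Theorem}
\label{normalization}
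Let $K=\CC$, and let $I\subset S$ be a prime ideal with zero set $X$. Suppose that for each $H\in\Delta(I)$, including $H=\emptyset$, the irreducible components of a general fiber of $X\to\CC^H$ have rationally connected smooth projective models. Then the normalization of $S/I$ has rational singularities. In particular, it is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
Let $d=\dim X$ and $H\in\Delta(I)$. The projection $g\colon\widetilde Y\to(\PP^1)^H$ is surjective. Its general fiber $\Phi$ is a disjoint union of smooth rationally connected varieties of dimension $d-|H|$. Thus $H^l(\Phi,\MO_\Phi)=0$ for $l>0$, and so $H^k(\Phi,\omega_\Phi)=0$ for $k<d-|H|$.

By Koll\'ar \cite[Theorem 2.1]{Ko}, the higher direct images of the canonical sheaf of a smooth projective variety under a surjective morphism to a projective variety are torsion-free. Hence $R^kg_*\omega_{\widetilde Y}=0$ for $k<d-|H|$. Since $\pi^*\ML_H$ is a pullback under $g$, we get $H^k(\widetilde Y,\omega_{\widetilde Y}\otimes\pi^*\ML_H^{-1})=0$ for $k<d-|H|$. By Serre duality,
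\[
H^m(\widetilde Y,\pi^*\ML_H)=0\qquad\text{for all }m>|H|.
\]
We apply Theorem~\ref{detect} with $\MA=\pi_*\MO_{\widetilde Y}$. In this case the integer $i$ would be at least $1$. It follows that $X\cap\Supp\MQ$ is empty, that is, $R^i\pi_*\MO_{\widetilde Y}$ vanishes on $X$ for all $i\geq1$. As $\pi$ factors through the normalization, which is finite over $Y$, this is the assertion.
\end{proof}

For a toric ideal the components of the general fibers are closures of translates of subtori. So Theorem~\ref{normalization} applies to all affine semigroup rings over $\CC$, with any monomial order.

The theorems of Sturmfels, Hochster and Brion hold in every characteristic, while our proof uses resolution of singularities and the complex topology. We therefore ask

\begin{Question}
Let $K$ have positive characteristic, and let $I\subset S$ be a prime ideal such that all facets of $\Delta(I)$ are birational. Is $S/I$ normal and Cohen--Macaulay?
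\end{Question}

\section{Algebras with straightening laws}

Let $P$ be a finite poset, and let $R$ be a standard graded $K$-algebra generated by a copy of $P$ in $R_1$. One calls $R$ a {\em homogeneous ASL} on $P$ if the products $\gamma_1\cdots\gamma_s$ with $\gamma_1\leq\cdots\leq\gamma_s$ form a $K$-basis of $R$, and if for incomparable $\alpha,\beta\in P$ the expansion
\begin{equation}
\label{straight}
\alpha\beta=\sum_k\lambda_k\gamma_k\gamma_k',\qquad0\neq\lambda_k\in K,\quad\gamma_k\leq\gamma_k',
\end{equation}
in this basis satisfies $\gamma_k<\alpha$ and $\gamma_k<\beta$ for all $k$, see \cite{E1}. We call \eqref{straight} the straightening relation of $\alpha\beta$.

Write $R=S/I$ with $S=K[x_\alpha\colon\alpha\in P]$, and take a degree reverse lexicographic order in which $x_\alpha<x_\beta$ whenever $\alpha<\beta$. The initial monomial of \eqref{straight} is $x_\alpha x_\beta$, and by the basis property these monomials generate $\ini(I)$. Hence the facets of $\Delta(I)$ are the maximal chains of $P$. If $R$ is a domain, then $P$ has a least element, because the product of two distinct minimal elements is zero.

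\begin{Theorem}
\label{asl}
Let $K$ have characteristic zero, and let $R$ be a homogeneous ASL domain on $P$. Assume that one of the following conditions holds.
\begin{enumerate}
\item[(a)] In each relation \eqref{straight}, every common upper bound of $\alpha$ and $\beta$ is an upper bound of all $\gamma_k'$.
\item[(b)] In each relation \eqref{straight}, every common lower bound of $\alpha$ and $\beta$ is a lower bound of all $\gamma_k$.
\end{enumerate}
Then $R$ is normal and Cohen--Macaulay with rational singularities, and $P$ is Cohen--Macaulay over $K$.
\end{Theorem}

\begin{proof}
Let $C=\{c_0<\cdots<c_d\}$ be a maximal chain. By Theorem~\ref{main} it suffices to show that $P\subset K(C)$.

Assume (a). Let $P_i=\{\alpha\in P\colon\alpha\leq c_i\}$ for $0\leq i\leq d$, and let $P_{d+1}=P$. We prove $P_i\subset K(C)$ by induction on $i$. We have $P_0=\{c_0\}$. Suppose that $P_i\subset K(C)$ for some $i\leq d$, and let $D$ be the set of elements of $P_{i+1}$ which are incomparable with $c_i$. Since $C$ is maximal, $P_{i+1}\subset P_i\cup C\cup D$.

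For $\beta\in D$, each term $\gamma\gamma'$ in the straightening relation of $c_i\beta$ has $\gamma<c_i$ and $\gamma'\in P_{i+1}$. For $i<d$ the second statement is condition (a), and for $i=d$ it is trivial. These relations therefore form a system of $|D|$ linear equations over $K(C)$ for the elements of $D$. Its matrix is $c_iE-A$, where $E$ is the identity matrix and the entries of $A$ are linear forms in the elements less than $c_i$. Viewed as a polynomial in $S$, the determinant has initial monomial $x_{c_i}^{|D|}\notin\ini(I)$. Hence it is not zero in $R$, and Cramer's rule gives $D\subset K(C)$.

Now assume (b). For $\beta\in P\setminus C$, let $i=i(\beta)$ be the least index with $c_i\not\leq\beta$. It exists because $C$ is maximal, and $i\geq1$ because $c_0$ is the least element of $P$. As $c_{i-1}<\beta$ and $c_i$ covers $c_{i-1}$, the elements $c_i$ and $\beta$ are incomparable. Each $\gamma_k$ in their straightening relation satisfies $c_{i-1}\leq\gamma_k<c_i$, and so it equals $c_{i-1}$. Thus
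\[
c_{i(\beta)}\,\beta=c_{i(\beta)-1}\,\ell_\beta\qquad\text{with}\quad\ell_\beta\in R_1.
\]
This is a square system of linear equations over $K(C)$ for the elements of $P\setminus C$. Its determinant is a polynomial in the variables of $C$ with initial monomial $\prod_\beta x_{c_{i(\beta)}}$. Hence it is not zero in $R$, and again $P\subset K(C)$.
\end{proof}

For lattices we obtain the following extension of Hibi's theorem. The lattice need not be distributive, and the relations need not be binomials.

\begin{Corollary}
\label{lattice}
Let $K$ have characteristic zero, and let $R$ be a homogeneous ASL domain on a finite lattice. Suppose that the straightening relation of each product $\alpha\beta$ involves only elements $\leq\alpha\vee\beta$, or that the straightening relation of each product $\alpha\beta$ involves only elements $\geq\alpha\wedge\beta$. Then $R$ is normal and Cohen--Macaulay with rational singularities, and the lattice is Cohen--Macaulay over $K$.
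\end{Corollary}

One relation which leaves the interval $[\alpha\wedge\beta,\alpha\vee\beta]$ upwards, together with one which leaves it downwards, can already destroy normality.

\begin{Example}
Let $P$ be the distributive lattice $o<a,b<z<p,q<e$, whose only incomparable pairs are $\{a,b\}$ and $\{p,q\}$, and let
\[
R=K[o,a,b,z,p,q,e]/(ab-oq,\ pq-a^2-b^2).
\]
The initial monomials $ab$ and $pq$ are coprime. So $R$ is a homogeneous ASL on $P$, and $o$ is a nonzerodivisor. After inverting $o$ and eliminating $q$ we obtain the hypersurface $abp=o(a^2+b^2)$. Its equation is irreducible, and hence $R$ is a domain. The hypersurface is singular along the divisor $a=b=0$, so $R$ is not normal.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BMW} D.~Bath, M.~Musta\c t\u a and U.~Walther, Singularities of square-free polynomials, arXiv:2412.11309.

\bibitem{BHHQS} M.~Bigdeli, J.~Herzog, T.~Hibi, A.~A.~Qureshi and A.~Shikama, Isotonian algebras, arXiv:1512.01973.

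\bibitem{Br} M.~Brion, Multiplicity-free subvarieties of flag varieties, Contemp. Math. {\bf 331} (2003), 13--23.

\bibitem{CCC} A.~Caminata, Y.~Cid-Ruiz and A.~Conca, Multidegrees, prime ideals, and non-standard gradings, arXiv:2208.07238.

\bibitem{CDNS} A.~Conca, A.~De Stefani, L.~N\'u\~nez-Betancourt and I.~Smirnov, F-singularities of polynomials with square-free support, arXiv:2501.16198.

\bibitem{CV} A.~Conca and M.~Varbaro, Square-free Gr\"obner degenerations, Invent. Math. {\bf 221} (2020), 713--730.

\bibitem{CDV} A.~Constantinescu, E.~De Negri and M.~Varbaro, Singularities and radical initial ideals, arXiv:1906.03192.

\bibitem{E1} D.~Eisenbud, Introduction to algebras with straightening laws, Ring Theory and Algebra III, Lect. Notes in Pure and Appl. Math. {\bf 55}, Dekker, 1980, 243--268.

\bibitem{E2} D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Graduate Texts in Mathematics {\bf 150}, Springer, 1995.

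\bibitem{Hi} T.~Hibi, Distributive lattices, affine semigroup rings and algebras with straightening laws, Adv. Stud. Pure Math. {\bf 11}, North-Holland, 1987, 93--109.

\bibitem{HQ} T.~Hibi and A.~A.~Qureshi, An algebra with straightening laws which is an integral domain and which is not Cohen--Macaulay, arXiv:2611.28761.

\bibitem{HW} T.~Hibi and K.-i.~Watanabe, Study of three-dimensional algebras with straightening laws which are Gorenstein domains I, Hiroshima Math. J. {\bf 15} (1985), 27--54.

\bibitem{Hir} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. {\bf 79} (1964), 109--326.

\bibitem{Ho} M.~Hochster, Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes, Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem{KS} M.~Kalkbrener and B.~Sturmfels, Initial complexes of prime ideals, Adv. Math. {\bf 116} (1995), 365--376.

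\bibitem{Kn} A.~Knutson, Automatically reduced degenerations of automatically normal varieties, arXiv:0709.3999.

\bibitem{Ko} J.~Koll\'ar, Higher direct images of dualizing sheaves I, Ann. of Math. {\bf 123} (1986), 11--42.

\bibitem{KM} J.~Koll\'ar and S.~Mori, Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

\bibitem{La} M.~Larson, F-rationality of multiplicity-free subvarieties, arXiv:2608.16999.

\bibitem{MMT} K.~Matsushita, S.~Miyashita and K.~Tani, Algebras with straightening laws on join- or meet-semidistributive lattices, arXiv:2608.17438.

\bibitem{Ra} R.~Ramkumar, Hodge theory and Gr\"obner degenerations, arXiv:2610.34641.

\bibitem{St} B.~Sturmfels, Gr\"obner Bases and Convex Polytopes, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Te} N.~Terai, Some remarks on algebras with straightening laws, J. Pure Appl. Algebra {\bf 95} (1994), 87--101.

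\bibitem{Va} M.~Varbaro, Gr\"obner deformations, connectedness and cohomological dimension, J. Algebra {\bf 322} (2009), 2492--2507.

\end{thebibliography}
\end{document}
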